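# On the coordinatization of secant defective varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^n\subset\mathbb P^N$ be a smooth variety with degenerate secant variety or, more generally, any variety whose tangential and secant varieties coincide. We show that if $N$ is at least of order $n^{3/2}$, then the higher secant varieties of $X$ are governed by a finite dimensional associative algebra with involution. After a canonical completion of the embedding, $X$ maps linearly to the rank one Hermitian tensors over this algebra. For all $k\ge 7\lceil\sqrt{n/3}\,\rceil$, the hyperplanes tangent to $X$ at $k$ general points are exactly those given by Hermitian forms that annihilate the $k$ corresponding vectors. As an application we prove a version of Zak's theorem on Scorza varieties that allows arbitrary singularities and holds far from the extremal case.

---

The Veronese variety $v_2(\mathbb P^n)$, the Segre variety $\mathbb P^a\times\mathbb P^b$ and the Grassmannian $G(2,m)$ are the varieties of rank one Hermitian tensors over $\mathbb C$, $\mathbb C\times\mathbb C$ and $M_2(\mathbb C)$. Zak [Z] characterized the Scorza varieties among them as smooth varieties with extremal secant behavior. Landsberg [L2] studied how to recognize them from their differential invariants at a general point, and asked for a local version of Zak's theorem [L2, Question 7]. These results start from an extremal situation or from a given model. This paper addresses the question: does an *arbitrary* secant defective variety come from an algebra?

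We work over $\mathbb C$. Let $X^n\subset\mathbb PV$ be an irreducible variety not contained in a hyperplane. Let $\hat X\subset V$ be its cone and $T_x\subset V$ the tangent space to $\hat X$ at $x$. Let $\sigma_k(X)$ be the closure of the union of the spans of $k$ points of $X$. By Terracini's lemma, its general affine tangent space is $T_{x_1}+\dots+T_{x_k}$. The secant defects are
$$\delta_k=\dim T_x\cap(T_{x_1}+\dots+T_{x_k}),\qquad \delta=\delta_1=2n+1-\dim\sigma_2(X),$$
where all points are general.

Call $X$ **tangential** if $\sigma_2(X)$ equals $\tau(X)$, the closure of the union of the tangent spaces at smooth points. This can be tested at general points. By the Fulton–Hansen theorem [FH], every smooth $X$ with $\delta>0$ is tangential.

A rational function $f$ on $\hat X$, homogeneous of degree one, is **additive** if $df_x$ and $df_y$ agree on $T_x\cap T_y$ for general $x,y$. This means that $f(x)+f(y)$ is locally a function of $x+y$. Call $X$ **complete** if every additive function is linear. Completeness plays the role of linear normality (Proposition 4).

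Let $A$ be a finite dimensional associative unital algebra with a $\mathbb C$-linear involution $a\mapsto\bar a$. Let $M$ be a finite dimensional right $A$-module. A **Hermitian form** is a symmetric bilinear map $h:M\times M\to\mathbb C$ with $h(ma,m')=h(m,m'\bar a)$. Let $H(M)$ be the dual of the space of Hermitian forms, and let $mm'\in H(M)$ denote evaluation at $(m,m')$. Let $Y(M)\subset\mathbb PH(M)$ be the closure of the set of points $[m^2]$. For $M=A^r$, the space $H(M)$ consists of the Hermitian $r\times r$ matrices over $A$.

**Theorem 1.** *Let $X^n\subset\mathbb PV$ be tangential and complete, and put $e=\lceil\sqrt{n/3}\,\rceil$. Suppose $\sigma_{7e}(X)\ne\mathbb PV$, which is automatic if $\dim V>7e(n+1)$. Then there are an algebra with involution $A$ of dimension at most $e$, an $A$-module $M$ and a linear map $F:V\to H(M)$ with the following properties.*

1. *For general $x\in\hat X$ there is $m_x\in M$ with $F(x)=m_x^2$.*
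2. *For every $l\ge7e$ and general $x_1,\dots,x_l$,*
$$T_{x_1}+\dots+T_{x_l}=F^{-1}(m_{x_1}M+\dots+m_{x_l}M).$$

Dually, (2) says that the linear forms tangent to $X$ at $x_1,\dots,x_l$ are exactly the functions $h(m_x,m_x)$, where $h$ is a Hermitian form with $m_{x_1},\dots,m_{x_l}$ in its kernel.

The dimension enters only through the inequality $\delta_k\le n+1$. The underlying result is a dichotomy: either the secant defects grow quadratically, or there is an algebra.

**Theorem 2.** *Let $X\subset\mathbb PV$ be tangential and complete. Let $e\ge1$ and $k\ge7e$ be integers such that $\sigma_k(X)\neq\mathbb PV$ and*
$$\delta_k\le(e+1)(k-4e+1).\tag{$*$}$$
*Then there are $A,M,F$ with $\dim A\le e$ satisfying (1), and satisfying (2) for every $l\ge k$.*

**Theorem 3.** *Let $X^n\subset\mathbb PV$ be tangential with secant defect $\delta$. Suppose that for some $k\ge7\delta$ the variety $\sigma_k(X)$ is not a cone and $\delta_k\le(\delta+1)(k-4\delta+1)$. Then $X$ is a birational linear projection of $Y(M)$, where $M$ is a module over an algebra with involution of dimension $\delta$.*

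*If moreover $X$ is smooth, then $\delta=1,2$ or $4$, and $Y(M)$ is respectively a quadratic Veronese variety, a Segre variety $\mathbb P^a\times\mathbb P^b$ or a Grassmannian of lines.*

Here a linear space counts as a cone. The inequality in Theorem 3 holds whenever $k\ge\frac n{\delta+1}+4\delta$. For comparison, Zak's Scorza varieties are the smooth varieties with $\sigma_k(X)\neq\mathbb PV$ for the largest possible value $k=\lfloor n/\delta\rfloor$. The inequality also holds, whatever $n$ is, if $\delta_k=k\delta$ and $k\ge(\delta+1)(4\delta-1)$.

**Proposition 4.** *(a) Every tangential $X$ is a birational linear projection of a complete tangential variety $\tilde X$ with the same secant defect and with $\delta_k(\tilde X)\le\delta_k(X)$ for all $k$.*

*(b) A smooth linearly normal variety with $\delta>0$ and Picard number one is complete.*

Thus Theorem 1 applies, after completion, to every secant defective manifold with $\dim V>7e(n+1)$. By the Barth–Larsen theorem, the hypothesis on the Picard number is automatic when $\delta\ge3$.

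**Previous results.** Secant defective varieties are classified in low dimension, starting with Severi and Scorza; see [CCR] for dimension four. In arbitrary dimension, Zak [Z] classified the Severi and Scorza varieties, and Chaput [C] derived the latter classification from Jordan algebras. Chiantini and Ciliberto [CC] treated extremal varieties under hypotheses weaker than smoothness. Muñoz, Sierra and Solá Conde [MSS] treated smooth varieties whose codimension is close to that of the Veronese. The method of studying secant defects through the second fundamental form is that of [L1], and the rigidity theorems of [L2] were extended in [HY]. The role of cones in the growth of secant varieties goes back to Ådlandsvik [A].

**Examples and equations.** Every algebra occurs in Theorem 3. Indeed, $Y(A^r)$ is tangential because $m^2+m'^2=(m+im')(m-im')$. For $k<r$ it has $\delta_k=k\dim A$, and $\sigma_k$ is not a cone.

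In Theorem 1 one cannot expect $X=Y(M)$. For large $m$, smooth hypersurface sections of $G(2,m)$, or of the cone over it, are secant defective and can be of general type.

Theorem 3 fails without the tangential hypothesis. A counterexample is the join of a large Veronese variety with an irrational curve spanning a large complementary space.

When $A$ is semisimple, $F$ is a collection of symmetric, skew or rectangular matrices of linear forms. Then (2) implies that $\sigma_l(X)$ is a generically reduced component of the scheme defined by the minors and Pfaffians of $F$ that vanish on it. This is the conormal criterion of Landsberg and Ottaviani [LO].

**Open problems.** These theorems say nothing when the secant varieties fill the ambient space quickly. In particular, they do not settle the question of Lazarsfeld and Van de Ven whether $\delta\le8$ for smooth $X$ with $\sigma_2(X)\ne\mathbb PV$. I also do not know whether $7e$ can be replaced by an absolute constant if one gives up the bound on $\dim A$.

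## Proofs

The idea is as follows. A tangential projection of $X$ is the image of a quadratic map, namely the second fundamental form. Repeated projection produces a nondecreasing sequence of integers with bounded sum. Where this sequence is stationary, a Desargues type argument shows that the quadratic map is Hermitian over an algebra. We then glue the modules obtained from different centers of projection.

Write $II_x:S^2T_x\to V/T_x$ for the second fundamental form of $\hat X$. Note that $II_x(x,\cdot)=0$.

### Tangential varieties

**Lemma 5.** *Let $X$ be tangential and let $x\in\hat X$ be general.*

*(a) The image of $\hat X$ in $V/T_x$ has the same closure as $\{II_x(v,v):v\in T_x\}$. In particular $\dim V\le\binom{n+2}2$.*

*(b) For general $v\in T_x$ there are an arc $y_\epsilon=x+\epsilon v+O(\epsilon^2)$ in $\hat X$ and vectors $u_\epsilon\in T_x\cap T_{y_\epsilon}$ with $u_\epsilon=x+\frac\epsilon2v+O(\epsilon^2)$. These arcs sweep out a Zariski dense subset of $\hat X$.*

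*Proof.* The cone over $\tau(X)$ has dimension $n+1+\operatorname{rank}II_x(v,\cdot)$ for general $v$. Since $X$ is tangential, this rank is $n+1-\delta$. Thus the two irreducible sets in (a) have the same dimension. The second lies in the closure of the first, as one sees by projecting arcs through $x$. This proves (a).

For (b), write $\hat X$ near $x$ as a graph $\{x+s+g(s):s\in T_x\}$, where $g(s)=\frac12II_x(s,s)+O(s^3)$. Put $y_\epsilon=x+\epsilon v+g(\epsilon v)$. Then $T_x\cap T_{y_\epsilon}$ is the kernel of
$$B_\epsilon=\epsilon^{-1}dg_{\epsilon v}=II_x(v,\cdot)+O(\epsilon).$$
The rank of $B_\epsilon$ is at most $n+1-\delta$, so it is constant near $\epsilon=0$. Since $y_\epsilon\in T_{y_\epsilon}$, we have $dg_{\epsilon v}(x+\epsilon v)=g(\epsilon v)$. This gives $B_\epsilon(x+\frac\epsilon2v)=O(\epsilon^2)$, and constancy of the rank provides $u_\epsilon$. ∎

For smooth $X$, let $J$ be the $\mathbb P^1$-bundle of secant and tangent lines over the blow-up of the diagonal in $X\times X$. Suppose $X$ is not linear. Then the general fiber of $J\to\sigma_2(X)$ is smooth of dimension $\delta$. The first projection $J\to X$ is finite on this fiber, because a line through a point outside $X$ meets $X$ in a finite set.

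*Proof of Proposition 4.* (a) Adjoin to the coordinates finitely many additive functions, linearly independent modulo $V^*$, and let $\tilde X$ be the resulting graph. Its tangent spaces project isomorphically onto those of $X$, so $\delta_k(\tilde X)\le\delta_k(X)$. By additivity equality holds for $k=1$. Hence
$$\dim\tau(\tilde X)\ge\dim\tau(X)=\dim\sigma_2(X)=\dim\sigma_2(\tilde X),$$
and $\tilde X$ is tangential. By Lemma 5(a) the additive functions form a finite dimensional space. Adjoining all of them gives a complete variety.

(b) The linear case is immediate. Otherwise, suppose an additive function $f$ has a pole along a prime divisor $D$. Since $D$ is ample, its preimage in $J$ under the first projection meets the general fiber. This preimage is irreducible, so for general $(x,y)\in\hat D\times\hat X$ the sum $x+y$ is a general point of the cone over $\sigma_2(X)$.

The function $f(x')+f(y')$ is a finite constant on each component of the fiber $x'+y'=x+y$. But it tends to infinity as $(x',y')\to(x,y)$, a contradiction. So $f$ is a section of $\mathcal O_X(1)$. ∎

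### Saturated tangent spaces

Fix an irreducible cone in a vector space $V$ and an integer $k$, which we call the *level*. For a general tuple $p=(x_1,\dots,x_j)$ with $j\le k$, put $T_p=\sum T_{x_i}$ and
$$S_p=\{v\in V: v\in T_p+T_{p'}\text{ for general }p'\text{ of length }k-j\}.$$
The space $S_p$ does not depend on the order of $p$. We have $T_p\subset S_p\subset S_{p,x}$ for general $x$, and $S_p=T_p$ when $j=k$. The space $S_\emptyset$ is the vertex of the $k$-th secant variety.

**Lemma 6.** *Let $j<k$ and let $L\subset V/S_p$ have dimension at most $k-j$. Then $L\cap(S_{p,x}/S_p)=0$ for general $x$.*

*Proof.* Let $L_0$ be the span of these intersections, as $x$ ranges over an open set where they form a vector bundle. Since $\dim L_0\le k-j$, the intersections at the points of a general tuple $p'$ of length $k-j$ already span $L_0$. They all lie in $(T_p+T_{p'})/S_p$. So the preimage of $L_0$ lies in $T_p+T_{p'}$ for general $p'$, and $L_0=0$. ∎

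### Systems of quadrics

Let $q:M\times M\to N$ be symmetric bilinear, with $M\ne0$. Let $Z$ be the closure of $\{q(u,u)\}$. Its tangent space at a general point $q(u,u)$ is $q(u,M)$. Fix a level $r\ge1$, and write $S_u$, $S_{uv}$ for the saturated tangent spaces of $Z$ at the corresponding points.

Call $q$ **$r$-reduced** if it has no radical and $S_\emptyset=0$. Assume this, and for general $u,v$ put
$$F_u=\{m:q(m,M)\subset S_u\},\qquad F_{uv}=\{m:q(m,M)\subset S_{uv}\},\qquad b=b(q)=\dim F_u.$$
Note that $u\in F_u$.

The **derived map** $q^u:M/F_u\times M/F_u\to N/S_u$ is $(r-1)$-reduced. For $r\geq2$ we have $F_u+F_v\subset F_{uv}$ and $\dim F_{uv}=b(q)+b(q^u)$.

Let endomorphisms act on the right. The **adjoint algebra** $A(q)$ consists of those $a\in\operatorname{End}M$ for which there is $\bar a\in\operatorname{End}M$ with $q(ua,v)=q(u,v\bar a)$ for all $u,v$ (see e.g. [W]). It is an algebra with involution. Write $A=A(q)$, $A^\pm=\{a:\bar a=\pm a\}$ and $U=\{a:a\bar a=1\}$. The space $F_u$ is an $A$-submodule, so it contains $uA$.

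**Lemma 7.** *(a) A subspace $E\subset M$ of dimension at most $r$ meets $F_v$ trivially for general $v$.*

*(b) If $r\ge2$, then $b(q^u)\ge\min(b,r)$.*

*(c) If $b\le r$, then two general vectors of $M$ generate a free $A$-module of rank two. Moreover $\dim A\le b$, and the natural homomorphism $A(q)\to A(q^u)$ is injective.*

*Proof.* By Lemma 6, $q(E,w)\cap S_v=0$ for general $(v,w)$. So any $m\in E\cap F_v$ satisfies $q(m,w)=0$ for general $w$, and $m=0$. This proves (a). Part (b) follows by applying (a) to a subspace of $F_u$ and using $F_u+F_v\subset F_{uv}$.

For (c), the kernels of the maps $a\mapsto va$ form a vector bundle near a general $v$. Differentiate $va=0$ for a local section $a$, in a general direction $w$. This gives $wa\in F_v\cap F_w=0$, so $a=0$. The remaining assertions follow from $vA\subset F_v$ and $F_u\cap F_v=0$. ∎

**Proposition 8.** *Let $q$ be $r$-reduced with $r\ge4b$ and $b(q^u)=b$. Then for general $u,v$, the solutions of $q(u,m)=q(v,m')$ are exactly*
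$$m=u\alpha+va,\qquad m'=v\gamma+u\bar a,\qquad a\in A,\quad\alpha,\gamma\in A^-.$$
*The coefficients are unique. In particular $\ker q(u,\cdot)=uA^-$.*

The first step of the proof is a generic form of B. Segre's theorem that normal spreads are Desarguesian [S]. The second is in the spirit of results on locally linearly dependent operators [BS].

*Proof.* The displayed pairs are solutions, and uniqueness is Lemma 7(c). We prove that there are no others.

*Step 1: there is a $b$-dimensional space $B\subset\operatorname{End}M$ with $F_v=vB$ for general $v$.*

By Lemma 7(a), $F_u,F_v,F_w$ are independent for general $u,v,w$. The hypothesis then gives $F_{uv}=F_u\oplus F_v$. The space $S_{uv}$ depends only on the span of $u$ and $v$, so $F_{u+v}\subset F_u\oplus F_v$. Since $F_{u+v}$ meets both summands trivially, it is the graph of an isomorphism $\phi_{u,v}:F_u\to F_v$.

For $m\in F_u$, consider the vector $m+\phi_{u,v+w}(m)\in F_{u+v+w}$. It lies in $F_{u+v}\oplus F_w$ and also in $F_{u+w}\oplus F_v$. Comparing components in $F_u\oplus F_v\oplus F_w$ gives
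$$\phi_{u,v+w}(m)=\phi_{u,v}(m)+\phi_{u,w}(m).$$
For fixed general $u$, the rational map $v\mapsto\phi_{u,v}(m)$ is therefore linear. These maps, for $m\in F_u$, form $B$.

*Step 2: the solutions.*

Extend a given solution $(m,m')$ holomorphically to nearby $(u,v)$. Differentiating with respect to $u$ shows that $q(M,m)\subset q(u,M)+q(v,M)$. Thus $m\in F_{uv}$, and likewise $m'\in F_{uv}$. Write
$$m=u\alpha+va,\qquad m'=v\gamma+uc,$$
with $\alpha,\gamma,a,c\in B$ holomorphic in $(u,v)$. Then
$$q(u,u\alpha)+q(u,va)-q(v,v\gamma)-q(v,uc)=0.$$

Differentiate this with respect to $u$ in a general direction $w$. The terms in which a coefficient is differentiated lie in $q(u,F_{uv})+q(v,F_{uv})$. This space is independent of $w$ and has dimension at most $4b$. The other terms lie in $S_w$. By Lemma 6 their sum vanishes, that is,
$$q(w,u\alpha)+q(u,w\alpha)=q(v,wc)-q(w,va).$$
The left side lies in $q(w,uB)+q(u,wB)$, a space of dimension at most $2b$ that is independent of $v$. The right side lies in $S_v$. By Lemma 6 both sides vanish for general $w$, hence for all $w$.

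Now differentiate $q(v,wc)=q(w,va)$ with respect to $v$ in a general direction $v'$. We get
$$q(v',wc)-q(w,v'a)\in\big(q(v,wB)+q(w,vB)\big)\cap S_{v'}=0.$$
Hence $a\in A$ and $c=\bar a$. In the same way, differentiating $q(w,u\alpha)+q(u,w\alpha)=0$ with respect to $u$ gives $\alpha\in A^-$. By symmetry $\gamma\in A^-$. ∎

**Corollary 9.** *Under the same hypotheses there is a dense open set $O\subset M$, stable under $U$ and $\mathbb C^*$, such that $u\mapsto q(u,u)$ makes $O$ a principal $U$-bundle over an open subset of $Z$.*

*Proof.* The group $U$ preserves $q$. So we can choose a stable $O$ that maps submersively to the smooth locus of $Z$, and such that the preceding results hold for $u\in O$ and general $v$. The action of $U$ on $O$ is free.

Let $u,u'\in O$ have the same image. Then $q(u',M)=q(u,M)$, so $u'\in F_u$, and for general $v$ there is a relation $q(u,m)=q(v,u')$. By Proposition 8, $u'\in(uA+vA)\cap F_u=uA$. Write $u'=ug$. Then $q(u,u(g\bar g-1))=0$, so $g\bar g-1\in A^-\cap A^+=0$. ∎

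### The stationary range

From now on $X$ is tangential, not necessarily complete. We assume $k\ge7e$, $\sigma_k(X)\ne\mathbb PV$ and $(*)$. Saturations of tangent spaces to $X$ are taken at level $k$.

For a general tuple $p=(x_0,\dots,x_j)$ with $j<k$, let $X_p$ be the closure of the image of $\hat X$ in $V/S_p\neq0$. Reduce $II_{x_0}$ modulo $S_p$ and divide $T_{x_0}$ by the radical. This gives
$$q_p:M_p\times M_p\to V/S_p.$$
By Lemma 5(a), $X_p$ is the closure of $\{q_p(m,m)\}$. Moreover $q_p$ is $(k-1-j)$-reduced, and $q_{p,x}$ is its derived map. Let $b_j=b(q_p)$ and $A_p=A(q_p)$.

Up to isomorphism, $q_p$ does not depend on the order of $p$. To see this, compare the orders $(p,x)$ and $(x,p)$, and write $x\equiv q_p(v,v)$ modulo $S_p$. The second fundamental form of $X_p$ at this point is induced by $II_x$. It is also given by
$$\big(2q_p(v,m),\,2q_p(v,m')\big)\mapsto2q_p(m,m').$$
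Reducing modulo $S_{p,x}$, dividing by the radical and rescaling, we obtain $q_{x,p}\simeq q_{p,x}$.

**Lemma 10.** *There is an integer $\ell$ with $1\le\ell\le3e-2$ such that, for general tuples $p\subset p'$ of lengths $\ell$ and $\ell+1$, both $q_p$ and $q_{p'}$ satisfy the hypotheses of Proposition 8, and $A_p\to A_{p'}$ is an isomorphism of algebras of dimension at most $e$.*

*Proof.* For $p$ of length one, $\dim M_p\le n$. For $p$ of length $k$, $\dim M_p\ge\dim X_p=n+1-\delta_k$. Hence
$$b_0+\dots+b_{k-2}\le\delta_k-1.$$

Suppose $b_i>e$ for some $i\le3e-1$. By Lemma 7(b), $b_j\ge e+1$ for $i\le j\le k-1-e$. This gives $(e+1)(k-4e+1)\le\delta_k-1$, contrary to $(*)$. Therefore
$$1\le b_0\le b_1\le\dots\le b_{3e-1}\le e.$$

By Lemma 7(c), the dimensions of the corresponding algebras also form a nondecreasing sequence between $1$ and $e$. Each sequence jumps at most $e-1$ times.

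We need $j\in\{0,\dots,3e-3\}$ such that $b_j=b_{j+1}=b_{j+2}$ and the algebras at stages $j$ and $j+1$ have equal dimension. The jumps exclude at most $2(e-1)+(e-1)$ of these $3e-2$ values. Choose a remaining $j$ and put $\ell=j+1$. The levels of $q_p$ and $q_{p'}$ are at least $k-3e+1>4e$, as required. ∎

### Gluing

For general $p$ of length $\ell$ or $\ell+1$, let $O_p$ be as in Corollary 9 and put
$$\Xi_p=\{(x,m)\in\hat X\times O_p:\ q_p(m,m)\equiv x \bmod S_p\}.$$
We work over a dense open subcone of $\hat X$, which we shrink when necessary. Then $\Xi_p$ is a principal bundle over this subcone, and $\Xi_p\to M_p$ is a submersion. The group $\mathbb C^*$ acts on $\Xi_p$ by $(x,m)\mapsto(\lambda^2x,\lambda m)$. For $p\subset p'$ as in Lemma 10, the surjection $M_p\to M_{p'}$ induces an equivariant isomorphism $\Xi_p\simeq\Xi_{p'}$.

Fix a general $p_0$ of length $\ell$. Write $A=A_{p_0}$ and $\Xi=\Xi_{p_0}$, and let $U\subset A$ be the unitary group. A general $p$ of length $\ell$ is reached from $p_0$ by alternately adding and removing one point. Along this chain $M_p$ becomes an $A$-module, and we obtain a map
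$$\xi_p:\Xi\to M_p,\qquad q_p(\xi_p(s),\xi_p(s))\equiv x\bmod S_p\quad\text{for $s$ over $x$}.$$
This map is equivariant for $U$ and $\mathbb C^*$. We do not need it to be independent of the choices made.

Let $s,t\in\Xi$ lie over general points $x,y$. Let $\dot s,\dot t$ be tangent vectors lying over the same vector $u\in T_x\cap T_y$. For $w=\xi_{p_0}$ we have
$$2q_{p_0}(w(s),dw(\dot s))\equiv u\equiv2q_{p_0}(w(t),dw(\dot t)).$$
Proposition 8 gives unique $a\in A$ and $\alpha,\gamma\in A^-$ such that
$$dw(\dot s)=w(s)\alpha+w(t)a,\qquad dw(\dot t)=w(t)\gamma+w(s)\bar a.\tag{$**$}$$
For fixed $s,t$, the element $a=a(u)$ depends only on $u$, and does so linearly.

Let $P$ be a finite dimensional $A$-module and $w:\Xi\to P$ a rational map, equivariant for $U$ and $\mathbb C^*$. Call $w$ **admissible** if it satisfies $(**)$ with these same coefficients.

Every $\xi_p$ is admissible. Indeed, each map along the chain satisfies $(**)$ with uniquely determined coefficients, and the surjections of modules along the chain preserve them.

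**Lemma 11.** *For general $x,y$ there is $u\in T_x\cap T_y$ such that $a(u)$ is invertible.*

*Proof.* Changing $s,t$ multiplies $a$ by units. So we may regard $w=\xi_{p_0}$ as a map on $\hat X$ by means of a local section of $\Xi$. Apply $(**)$ to the points $x,y_\epsilon$ and the vector $u_\epsilon$ of Lemma 5(b), and reduce modulo $w(x)A$.

By homogeneity, $dw_x(x)\in w(x)A$. Put $m=dw_x(v)$. Dividing by $\epsilon$, we get
$$\tfrac12m+O(\epsilon)\equiv(m+O(\epsilon))\,a(u_\epsilon)\pmod{w(x)A}.$$
Since $m$ is general modulo $w(x)A$, the map $a\mapsto ma$ is injective modulo $w(x)A$ by Lemma 7(c). Hence $a(u_\epsilon)\to\frac12$. ∎

**Lemma 12.** *There is an admissible map $\xi:\Xi\to M$ whose values generate $M$, such that every admissible map is the composition of $\xi$ with a homomorphism of $A$-modules.*

*Proof.* Let $w$ be admissible and fix a general $s$. By Lemma 11, for general $t$ there is a relation
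$$w(t)=(dw(\dot s)-w(s)\alpha)a^{-1}.$$
So the module $\langle w\rangle$ generated by the values of $w$ has dimension at most $(1+\dim\Xi)\dim A$.

Choose $\xi$ with $M=\langle\xi\rangle$ of maximal dimension. For any admissible $w$, the pair $(\xi,w)$ is admissible. The surjection $\langle(\xi,w)\rangle\to M$ is then bijective, which gives the required homomorphism. ∎

Let $h$ be a Hermitian form on $M$. The function $h(\xi,\xi)$ is $U$-invariant, so it descends to a rational function $f_h$ on $\hat X$, homogeneous of degree one. By $(**)$, for $u\in T_x\cap T_y$,
$$(df_h)_x(u)=2h(\xi(s),\xi(t)a)=2h(\xi(t),\xi(s)\bar a)=(df_h)_y(u).$$
Thus $f_h$ is additive.

**Lemma 13.** *Let $l\ge k$, and let $s_1,\dots,s_l\in\Xi$ lie over general points $x_1,\dots,x_l$. If $H\in V^*$ vanishes on every $T_{x_i}$, then $H=f_h$ for a Hermitian form $h$ with $h(\xi(s_i),M)=0$ for all $i$.*

*Proof.* Let $p=(x_1,\dots,x_\ell)$. Then $H$ vanishes on $S_p$. By Lemma 12, write $\xi_p=\varphi\circ\xi$, and put
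$$h(m,m')=H\big(q_p(\varphi m,\varphi m')\big).$$
This form is Hermitian and $f_h=H$.

Let $i>\ell$. The space $q_p(\varphi\xi(s_i),M_p)$ lies in the tangent space $(T_{x_i}+S_p)/S_p$ of $X_p$. Hence $h(\xi(s_i),M)=0$.

Let $i\le\ell$. We show that $\varphi\xi(s_i)=0$. Take a general $s$ over a point $x$, and choose $u\in T_x\cap T_{x_i}$ with $a(u)$ invertible. Since $u\in S_p$, we have $q_p(\xi_p(s),d\xi_p(\dot s))=0$. Hence $d\xi_p(\dot s)\in\xi_p(s)A$ by Proposition 8.

Now apply $\varphi$ to the first equation of $(**)$ for $\xi$ at $(s,s_i)$. It gives $\varphi\xi(s_i)\in\xi_p(s)A$. So this fixed vector lies in $vA$ for general $v\in M_p$, and it is zero by Lemma 7(c). ∎

### Proofs of the theorems

*Proof of Theorem 2.* Since $X$ is complete, each $f_h$ is a linear form. Let $F:V\to H(M)$ be the transpose of $h\mapsto f_h$. Then $F(x)=m_x^2$, where $m_x=\xi(s)$ for any $s$ over $x$. This proves (1).

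Differentiating gives $F(T_x)\subset m_xM$, which is one inclusion in (2). By Lemma 13, a linear form that vanishes on $\sum T_{x_i}$ also vanishes on $F^{-1}(\sum m_{x_i}M)$. This is the other inclusion. ∎

*Proof of Theorem 1.* Take $k=7e$. Then $\delta_k\le n+1\le3e^2+1\le(e+1)(3e+1)$, so Theorem 2 applies. ∎

*Proof of Theorem 3.* Carry out the construction with $e=\delta$. Since $\sigma_k(X)$ is not a cone, $S_\emptyset=0$. So the linear forms tangent at $k$ general points span $V^*$. By Lemma 13 there is a linear map $G:H(M)\to V$ with $G(\xi(s)^2)=x$ for $s$ over $x$.

Applying Lemma 6 $\ell$ times gives $T_x\cap T_y\cap S_{p_0}=0$ for general $x,y$. If $a(u)=0$, then $u\in S_{p_0}$. So $u\mapsto a(u)$ is injective, and since $\dim A\le\delta$ it is an isomorphism $T_x\cap T_y\to A$.

The image of $d\xi$ at a general $s$ contains $\xi(s)A^-$ by equivariance. By $(**)$ it therefore contains $\xi(t)A$ for general $t$, and these spaces span $M$. Thus $\xi$ is dominant. Hence $G$ projects $Y(M)$ onto $X$, with rational inverse $x\mapsto\xi(s)^2$.

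Now let $X$ be smooth, and put $q(m,m')=G(mm')$. Take general points $x=q(m,m)$ and $y=q(m',m')$.

We first show that $A^+=\mathbb C$. For $c\in A^+$, the vector $q(m,mc)$ lies in the kernel of $II_x$, because $q(mc,M)\subset q(m,M)=T_x$. The Gauss map of a smooth nonlinear variety is finite [Z], so this kernel is $\mathbb Cx$. Hence $q(m,m(c-\lambda))=0$ for some scalar $\lambda$. Reducing modulo $S_{p_0}$, Proposition 8 gives $c-\lambda\in A^-$, so $c=\lambda$.

Therefore $\nu(c)=c\bar c$ is a multiplicative quadratic form on $A$. The vectors $x,y$ are independent modulo $T_x\cap T_y=q(m,m'A)$. Expanding $q(tm+m'c,tm+m'c)$ for $t\in\mathbb C$ shows that $X$ contains the quadric
$$Q=\{[\lambda x+2q(m,m'c)+\mu y]:\ \lambda\mu=\nu(c)\}\subset\mathbb P^{\delta+1}.$$
It has rank at least three, so it is normal.

We show that $Q$ is smooth, by an argument that goes back to [FR]. The lines of $\mathbb P^{\delta+1}$ through $z=[x+y]$ determine a component of the fiber of $J\to\sigma_2(X)$ over $z$. This component is smooth, and it maps finitely and birationally onto $Q$. Hence $Q$ is smooth and $\nu$ is nondegenerate.

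Thus $A$ is an associative composition algebra. By Hurwitz's theorem it is $\mathbb C$, $\mathbb C\times\mathbb C$ or $M_2(\mathbb C)$, with the standard involution. Correspondingly, $M$ has the form $W$, $W_1\oplus W_2$ or $W\otimes\mathbb C^2$, and $H(M)$ is $S^2W$, $W_1\otimes W_2$ or $\Lambda^2W$. So $Y(M)$ is a Veronese variety, a Segre variety or a Grassmannian of lines. ∎
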